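\documentclass[reqno]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\1}{\boldsymbol{1}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A total variation law for the continued fraction digit sum]{A total variation law for the\\ continued fraction digit sum on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sums of continued fraction digits under a non-atomic self-similar measure, or a smooth image of one. The distribution of their fluctuation process agrees with its distribution under Lebesgue measure up to $O(n^{-\alpha})$ in total variation, where $\alpha<1$ is any Frostman exponent of the measure. This rate is sharp. It extends the uniform law and the large deviation law of Kesseb\"ohmer and Slassi to singular measures, with error terms and a local version.
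\end{abstract}

\maketitle

\section{Introduction and statement of main results}

We write each $x\in\I:=[0,1]\setminus\Q$ as a continued fraction
\[
x=[a_1(x),a_2(x),\dots]=\frac{1}{a_1(x)+\dfrac{1}{a_2(x)+\cdots}},
\]
so that the \emph{Gauss map} $G(x):=1/x-\lfloor1/x\rfloor$ shifts the digits $a_k\in\N$. The digits are not integrable for the Lebesgue measure $\lambda$ on $[0,1]$, and their sums $S_k:=a_1+\dots+a_k$, $S_0:=0$, are sensitive to single large terms. Khinchin proved that $S_k/(k\log k)$ tends to $1/\log2$ in measure. Diamond and Vaaler \cite{DV} obtained almost sure convergence after removing the largest digit. A finer question is how closely the sums approach a given level. To describe this one puts
\[
X_n(x):=\max\{S_k(x):S_k(x)\le n,\ k\in\N_0\},\qquad x\in\I,
\]
and considers the \emph{fluctuation process} $n-X_n$. Kesseb\"ohmer and Slassi \cite[Theorem 3.4]{KS} showed that $\log(n-X_n)/\log n$ is asymptotically uniformly distributed on $[0,1]$ under every absolutely continuous probability measure. They also showed that
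\[
\lambda\Big(\frac{n-X_n}{n}>a\Big)\sim\frac{-\log a}{\log n},\qquad a\in(0,1),
\]
and stated the same asymptotic for a class of smooth densities (see Remark \ref{rem:D}).

Joint large deviation laws were added in \cite{KS2}. For the \emph{sum-level sets} $\{X_n=n\}$, Kesseb\"ohmer and Stratmann \cite{KSt} found the asymptotic Lebesgue measure $\log2/\log n$, and Heersink \cite{He} bounded the error by $O(1/\log^2n)$. Operator renewal theory, as developed by Melbourne and Terhesiu \cite{MT}, treats wider classes of maps and densities, and Sera \cite{Se} proved related large deviation estimates for waiting times. All of this work rests on transfer operators and concerns absolutely continuous initial distributions.

For singular measures such as the middle-third Cantor measure, the digits have been studied through homogeneous dynamics. Einsiedler, Fishman and Shapira \cite{EFS} showed that almost every point of the Cantor set contains all finite patterns of digits, and Simmons and Weiss \cite{SW} showed that the patterns have their usual frequencies. After work of Khalil and Luethi \cite{KL}, B\'enard, He and Zhang \cite{BHZ} proved effective equidistribution and Khinchin's dichotomy for all self-similar measures. Shao \cite{Sh} extended the dichotomy to smooth images, and Aggarwal and Ghosh \cite{AG} derived central limit theorems. These results do not determine the distribution of $X_n$, which depends on the exact value of a sum of about $n/\log n$ digits.

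We determine this distribution here. Let $\nu$ be any non-atomic self-similar probability measure on $[0,1]$, given by finitely many contracting similarities. We allow overlaps and negative ratios. Let $\alpha\in(0,1)$ be a \emph{Frostman exponent} of $\nu$, that is,
\begin{equation}\label{eq:frost}
\nu(J)\le C|J|^\alpha\qquad\text{for some $C$ and all intervals }J.
\end{equation}
Such an exponent always exists. Our main results are the following.

\begin{itemize}
\item \textbf{Total Variation Law:} We have
\[
\sum_{m=0}^n\big|\nu(X_n=m)-\lambda(X_n=m)\big|=O(n^{-\alpha}).
\]
For every $\alpha\in(0,1)$ this order is attained. For the middle-third Cantor measure the sum has exact order $n^{-\log2/\log3}$.

\item \textbf{Local and Uniform Law:} For fixed $k\in\N_0$ we have
\[
\nu(n-X_n=k)\sim\frac{1}{\log n}\log\frac{k+2}{k+1},
\]
and $\sup_{t\in[0,1]}|\nu(n-X_n\le n^t)-t|$ has exact order $1/\log n$.

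\item \textbf{Large Deviation Law:} If $a=a(n)\ge1/n$ and $(1-a)n^\alpha/\log n\to\infty$, in particular if $a\in(0,1)$ is fixed, then
\[
\nu\Big(\frac{n-X_n}{n}>a\Big)\sim\frac{-\log a}{\log((1-a)n)}.
\]
The threshold $n^{-\alpha}\log n$ for $1-a$ cannot be lowered in general.
\end{itemize}

These laws are contained in Theorem \ref{thm:main} in Subsection \ref{sub:laws}. That theorem also covers $C^{1+\beta}$ images of self-similar measures, a class of non-linear M\"obius systems, and measures with a density with respect to any of these. Since $\lambda$ is self-similar, the two laws quoted above are special cases. The theorem is false for general self-conformal measures (Example \ref{ex:adm}), and we do not classify the self-conformal measures for which it holds.

The argument has two parts. In Section \ref{sec:walks} we prove a transference principle. It says that, on events which an automaton with few states can recognise from the Farey coding, $\nu$ is close to an absolutely continuous measure whose density depends on few digits. The deep input is the equidistribution theorem of \cite{BHZ}, or that of B\'enard and He \cite{BH} in the non-linear case. In Section \ref{sec:cf} we combine this principle with the monotonicity properties of the Farey map found in \cite{KS} and with a sharp bound for large digits.

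\section{Fractal measures and random walks}\label{sec:walks}

We first describe our class of measures and the equidistribution result that we use. We then introduce the width of a set and prove the transference principle.

\subsection{Preliminaries}

Let $\GG:=\mathrm{PSL}_2(\R)$ and $\Gamma:=\mathrm{PSL}_2(\Z)$ act by M\"obius transformations, and put $\iota(x):=1-x$. We write $\|\cdot\|$ for the total variation norm, $|J|$ for the length of $J$, and $B(z,r):=(z-r,z+r)$. The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they and the constants implied in $O$, $\ll$ and $\asymp$ depend only on $\alpha$ and the data in the following definition.

\begin{defn}\label{def:adm}
Let $(\phi_i)$ be a finite family of real M\"obius transformations which map $[0,1]$ into itself, satisfy $|\phi_i'|<1$ there, and have no common fixed point in $[0,1]$. Assume one of the following.
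\begin{itemize}
\item[(A)] All $\phi_i$ are affine.
\item[(B)] The $\phi_i$ belong to $\GG$, have algebraic coefficients and have no common fixed point in $\R\cup\{\infty\}$. No subgroup of finite index in the group they generate is conjugate in $\GG$ to a subgroup of $\Gamma$.
\end{itemize}
Given weights $P_i>0$ with sum $1$, let $\sigma$ be the probability measure on $[0,1]$ with $\sigma=\sum_iP_i(\phi_i)_*\sigma$. Let $\psi:[0,1]\to[0,1]$ be of class $C^{1+\beta}$, $0<\beta\le1$, with nowhere vanishing derivative. Then $\nu:=\psi_*\sigma$ is called \emph{admissible}.
\end{defn}

\begin{example}\label{ex:adm}
Every self-similar measure considered in the introduction is admissible: take $\psi$ affine with image the convex hull of the support. The pair $x/(2+x)$, $(x+2)/3$ satisfies (B), since no positive power of the second map has integer trace in $\GG$. The last condition in (B) cannot be omitted. Indeed, the four maps $x\mapsto1/(i+1/(j+x))$, $i,j\in\{1,2\}$, generate measures for which almost surely all digits are at most $2$, so that $n-X_n\le1$.
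\end{example}

For a word $w=i_1\dots i_k$ of length $|w|=k$ put
\[
\phi_w:=\phi_{i_1}\circ\dots\circ\phi_{i_k},\quad P_w:=P_{i_1}\cdots P_{i_k},\quad r_w:=|\phi_w[0,1]|,\quad J_w:=\psi\phi_w[0,1].
\]
The chain rule and uniform contraction give the usual distortion bounds on $[0,1]$:
\begin{equation}\label{eq:dist}
|\phi_w''/\phi_w'|\le C,\qquad|\phi_w'|\asymp r_w\asymp|J_w|,\qquad r_{vw}\asymp r_vr_w,\qquad r_w\le e^{-c|w|}.
\end{equation}
The next lemma is a standard decay property (cf.\ \cite{KLW}). We include the proof because we assume no separation.

\begin{lem}\label{lem:decay}
An admissible measure $\nu$ has a Frostman exponent $\alpha\in(0,1)$. For every such exponent,
\[
\nu(B(z,r))\ll(r/R)^\alpha\,\nu(B(z,R)),\qquad z\in\R,\quad0<r\le R\le1.
\]
\end{lem}

\begin{proof}
We may assume $r\le R/2$. Let $\mathcal W$ consist of the non-empty words which are minimal, in the prefix order, subject to $|J_w|<R/2$. Then $\nu=\sum_{w\in\mathcal W}P_w(\psi\phi_w)_*\sigma$, and $|(\psi\phi_w)'|\asymp R$ for $w\in\mathcal W$. If $J_w$ meets $B(z,r)$, then $J_w\subset B(z,R)$, so these words have total weight at most $\nu(B(z,R))$. Hence
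\begin{equation}\label{eq:stop}
\nu(B(z,r))\le\nu(B(z,R))\sup\{\sigma(J):|J|\le Cr/R\}.
\end{equation}
The support of $\sigma$ contains at least two points. The supremum is therefore less than $1$ when $r/R$ is a small constant, and iteration gives \eqref{eq:frost} for some $\alpha$. Since $\sigma$ and $\nu$ have the same Frostman exponents, \eqref{eq:stop} also gives the second assertion.
\end{proof}

For the rest of this section we arrange that all maps are increasing. If $\psi$ decreases, we replace $\psi$ by $\psi\iota$ and $\phi_i$ by $\iota\phi_i\iota$. This preserves $\nu$, (A) and (B). If in case (A) some $\phi_i$ decreases, we take as new letters the non-empty words $w$ which are minimal subject to $\phi_w$ being increasing. The length of such a word, drawn with the weights $P_i$, has a geometric tail. Thus the new alphabet is countable, its weights sum to $1$, and it generates the same $\sigma$. In particular its maps have no common fixed point. The bounds \eqref{eq:dist} persist. In all cases there is $\varepsilon\in(0,\beta)$ such that $\sum_iP_ir_i^{-\varepsilon}<\infty$, and consequently
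\begin{equation}\label{eq:mom}
\sum_{|w|=k}P_w\,r_w^{-\varepsilon}\le e^{Ck},\qquad k\ge0.
\end{equation}

Let $Y:=\Gamma\backslash\GG$, with its Haar probability measure $m_Y$ and the distance $d$ induced by a left-invariant Riemannian metric on $\GG$. The \emph{height} of a point of $Y$ is
\[
\hgt(\Gamma g):=\max_{\gamma\in\Gamma}\operatorname{Im}\gamma g(\mathrm i)\ge\sqrt3/2.
\]
We rely on the following known result.

\begin{description}
\item[(EE) \textmd{\emph{Effective equidistribution}}]
For all bounded Lipschitz functions $F$ on $Y$, all $x\in Y$ and all $k\ge1$,
\[
\Big|\sum_{|w|=k}P_wF(x\phi_w)-\int F\,dm_Y\Big|\ll\hgt(x)^C\big(\|F\|_\infty+\operatorname{Lip}F\big)e^{-ck}.
\]
\end{description}

Inversion turns this into a statement about the left random walk on $\GG/\Gamma$ with steps $\phi_i^{-1}$. In case (A) it is \cite[Theorems C and C$'$]{BHZ}. The hypotheses there are that the steps are upper triangular with positive diagonal, are not simultaneously diagonalisable, have a finite exponential moment, and expand the first basis vector in logarithmic mean. They hold because the maps have no common fixed point in $\R$, because of \eqref{eq:mom}, and because the expansion factor is $r_i^{-1/2}>1$. The error term in \cite{BHZ} is expressed by the inverse injectivity radius, which is $O(\hgt(x))$, and by the $C^1$ norm of a smooth $F$. Lipschitz functions follow by mollification. In case (B), (EE) is \cite[Theorem 1.3]{BH}, applied to a finitely supported, algebraic, Zariski dense walk without finite orbits. Zariski density holds because the $\phi_i$ are hyperbolic without common fixed point. The absence of finite orbits is the last condition in (B).

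If $|F|\le M$ and $F$ is $\varepsilon$-H\"older with constant $M$, then $F$ is uniformly within $M\delta^\varepsilon$ of the Lipschitz function $\inf_{x'}(F(x')+M\delta^{\varepsilon-1}d(\cdot,x'))$. Choosing $\delta=e^{-ck/2}$ and decreasing $c$, we obtain
\begin{equation}\label{eq:EE}
\sum_{|w|=k}P_wF(x\phi_w)\le\int F\,dm_Y+O\big(\hgt(x)^CMe^{-ck}\big).
\end{equation}

\subsection{Sets of finite width}

The maps $u_0(x):=x/(1+x)$ and $u_1(x):=1/(1+x)$ act on $\I$ by
\[
u_0[a_1,a_2,\dots]=[a_1+1,a_2,\dots],\qquad u_1[a_1,a_2,\dots]=[1,a_1,a_2,\dots].
\]
Define the \emph{Farey coding} $\omega(x)\in\{0,1\}^{\N}$ by putting $\omega_j(x)=1$ exactly when $j$ is one of the sums $S_k(x)$. Then $\omega(u_ex)$ is $\omega(x)$ preceded by the symbol $e$. Let $\mathcal U$ be the set of finite compositions of $u_0$ and $u_1$, including the identity.

\begin{defn}
A set $E\subset\I$ is a \emph{digit set} if $\1_E$ is a function of finitely many digits. Its \emph{width} $\wid(E)$ is the number of distinct sets $\{x\in\I:u(x)\in E\}$ with $u\in\mathcal U$.
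\end{defn}

This is the Myhill--Nerode count of the states needed to test membership in $E$ while reading $\omega$ from left to right.

\begin{example}\label{ex:width}
For $0\le m\le n$ and $j,K,y\in\N$ we have
\[
\wid(\{X_n=m\})\le n+2,\quad\wid(\{S_K\ge y\})\le Ky+2,\quad\wid(\{a_j\ge y\})\le j+y.
\]
In each case we count $\emptyset$, $\I$ and the states in which membership is still undecided. The first set prescribes certain symbols among $\omega_1,\dots,\omega_n$, so it suffices to remember the position. The second says that fewer than $K$ of the first $y-1$ symbols are ones, so it suffices to remember the position and the number of ones. For the third, one counts ones up to $j-1$ and then zeros up to $y-1$.
\end{example}

We now show that a set of small width hardly distinguishes two weakly close measures which have been moved by a typical element of $\GG$. This remains true if the most unfavourable element of $\Gamma$ is applied afterwards. The mean square estimate in the proof is of the kind used by Kaufman \cite{Ka} for projections.

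\begin{prop}\label{prop:mean}
Let $0<\eta\le1/2$ and $0<\Delta\le1$. Let $\tau,\tau'$ be probability measures on $[0,1]$ such that, for all intervals $J$,
\[
\tau(J)+\tau'(J)\le D|J|^\eta,\qquad|\tau(J)-\tau'(J)|\le\Delta.
\]
Put $\rho:=\tau-\tau'$ and, for a digit set $E$,
\begin{equation}\label{eq:F}
F(\Gamma g):=\sup_{\gamma\in\Gamma}|(\gamma g)_*\rho(E)|.
\end{equation}
Then $\int F\,dm_Y\ll\wid(E)\Delta^{\eta^2/24}$, with a constant depending only on $D$ and $\eta$.
\end{prop}

\begin{proof}
Write $g(s)=b+y\,k_\theta(s)$ with $k_\theta\in\mathrm{PSO}(2)$. Haar measure is a multiple of $y^{-2}db\,dy\,d\theta$, and the region $|b|\le1/2$, $y\ge1/2$ contains a fundamental domain. We fix $\theta$ and estimate the integral over $(b,y)$ in this region, uniformly in $\theta$.

Put $\varrho:=(k_\theta)_*\rho$. Rotations preserve the chordal metric, and an arc meets $[0,1]$ in at most two intervals. Hence, for all intervals $J\subset\R$ and all $L>0$,
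\begin{equation}\label{eq:rot}
|\varrho|(J)\ll|J|^\eta,\qquad|\varrho|(\{|s|>L\})\ll L^{-\eta},\qquad|\varrho(J)|\le2\Delta.
\end{equation}
We claim that $\widehat\varrho(\xi):=\int e^{-\mathrm i\xi s}d\varrho(s)$ satisfies
\begin{equation}\label{eq:four}
\frac1R\int_0^R|\widehat\varrho(\xi)|^2d\xi\ll\Delta^{\eta/3}\qquad\text{for all }R>0.
\end{equation}
Let $L:=\Delta^{-1/3}$. For $|\xi|\le L$, integration by parts on $[-L,L]$ gives
\[
|\widehat\varrho(\xi)|\ll L^{-\eta}+\Delta(1+L^2)\ll\Delta^{\eta/3}.
\]
This proves \eqref{eq:four} for $R\le L$. For $R>L$ the left-hand side is at most
\[
\frac eR\int_\R|\widehat\varrho(\xi)|^2e^{-\xi^2/R^2}d\xi\ll\iint e^{-R^2(s-t)^2/4}\,d|\varrho|(s)\,d|\varrho|(t)\ll R^{-\eta}\le\Delta^{\eta/3},
\]
and the claim follows.

Let $A\subset\R$ be a Borel set of Lebesgue measure at most $1$. We have $g_*\rho(A)=\int\1_A(b+ys)\,d\varrho(s)$. Plancherel's theorem in $b$, followed by \eqref{eq:four} on dyadic ranges of $y$, gives
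\[
\int_{1/2}^\infty\int_\R|g_*\rho(A)|^2\frac{db\,dy}{y^2}=\frac1{2\pi}\int_\R|\widehat{\1_A}(\xi)|^2\int_{1/2}^\infty|\widehat\varrho(y\xi)|^2\frac{dy}{y^2}\,d\xi\ll\Delta^{\eta/3}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:oneset}
\int_{1/2}^\infty\int_{-1/2}^{1/2}|g_*\rho(A)|\frac{db\,dy}{y^2}\ll\Delta^{\eta/6}.
\end{equation}

It remains to deal with the supremum over $\gamma$. Let $Q\in\N$. The fractions with denominator at most $Q$ cut $[-Q,Q]$ into at most $2Q^3$ intervals $J$ of length at most $1/Q$. The endpoints of $J$ are Farey neighbours, so $J=\zeta_J[0,1]$ for some $\zeta_J\in\Gamma$. Fix $\gamma\in\Gamma$. At most two of the $J$ contain an endpoint of the arc $\gamma^{-1}[0,1]$ in their interior. Every other $J$ is either disjoint from $\gamma^{-1}E$ or satisfies $\gamma J\subset[0,1]$.

In the latter case $\gamma J$ is a subinterval of $[0,1]$ bounded by Farey neighbours. It is therefore a Stern--Brocot interval, that is, $\gamma J=u[0,1]$ for some $u\in\mathcal U$. The stabiliser of $[0,1]$ in $\mathrm{PGL}_2(\Z)$ is $\{\mathrm{id},\iota\}$, so $\gamma\zeta_J\in\{u,u\iota\}$. Consequently
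\[
J\cap\gamma^{-1}E=\zeta_J\{x\in\I:\gamma\zeta_J(x)\in E\}
\]
belongs to a family $\mathcal A_J$ of at most $2\wid(E)$ subsets of $J$ which does not depend on $\gamma$.

By \eqref{eq:rot}, the two exceptional intervals and the complement of $[-Q,Q]$ have $g_*|\rho|$-measure $O((y/Q)^\eta)$. Thus
\[
F(\Gamma g)\le\sum_J\sum_{A\in\mathcal A_J}|g_*\rho(A)|+O\big((y/Q)^\eta\big).
\]
Integrating and using \eqref{eq:oneset}, we get $\int F\,dm_Y\ll Q^3\wid(E)\Delta^{\eta/6}+Q^{-\eta}$. Now take $Q=\lceil\Delta^{-\eta/24}\rceil$.
\end{proof}

\subsection{The transference principle}

We approximate $\sigma$ and $\nu$ by the absolutely continuous measures
\[
\sigma_k:=\sum_{|w|=k}P_w(\phi_w)_*\lambda,\qquad\nu_k:=\psi_*\sigma_k.
\]
For a word $v$ let $L_v$ be the affine map tangent to $\psi$ at $\phi_v(0)$, and put $g_v:=L_v\phi_v\in\GG$. The next lemma collects the properties of these objects that we need.

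\begin{lem}\label{lem:approx}
The following estimates hold uniformly in $k\ge0$.
\begin{enumerate}
\item There is $\eta\in(0,1/2]$ such that $|\sigma_k(J)-\sigma(J)|\ll e^{-ck}$ and $\sigma_k(J)\ll|J|^\eta$ for all intervals $J$.
\item $\|h_*\sigma_k-\sigma_k\|\ll e^{Ck}d(h,\mathrm{id})^\varepsilon$ for all $h\in\GG$.
\item $\|(\psi\phi_v)_*\sigma_k-(g_v)_*\sigma_k\|\ll e^{Ck-c|v|}$ for all words $v$.
\item For $i\ge1$ and $H\ge1$, the words $v$ with $|v|=i$ and $\hgt(\Gamma g_v)>H$ have total weight $O(e^{-i}+iH^{-\alpha})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\sigma=\sum_{|w|=k}P_w(\phi_w)_*\sigma$, the measures $\sigma$ and $\sigma_k$ can be coupled at distance at most $e^{-ck}$. The Frostman bound for $\sigma$ gives the first estimate. Together with \eqref{eq:mom} it shows that, for $|J|\le1$,
\[
\sigma_k(J)\ll|J|^\alpha+e^{-ck},\qquad\sigma_k(J)\ll\sum_{|w|=k}P_w\min(1,|J|/r_w)\le|J|^\varepsilon e^{Ck}.
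\]
Use the second bound if $e^{Ck}\le|J|^{-\varepsilon/2}$, and the first otherwise.

(2) Let $h$ be a $C^1$ map on $J:=\phi_w[0,1]$ with $|h-\mathrm{id}|\le\delta r_w$ and $|h'-1|\le\delta$. We claim that
\begin{equation}\label{eq:pert}
\|(h\phi_w)_*\lambda-(\phi_w)_*\lambda\|\ll\min(1,\delta)\le\delta^\varepsilon.
\end{equation}
We may assume $\delta\le1/2$. By \eqref{eq:dist}, the density $f$ of $(\phi_w)_*\lambda$ satisfies $f\ll r_w^{-1}$ and $|f'|\ll r_w^{-2}$ on $J$. The other measure has density $f(s)/h'(s)$ at $h(s)$. So the two densities differ by $O(\delta/r_w)$ on $J\cap hJ$, while $J\triangle hJ$ has length at most $2\delta r_w$. This proves \eqref{eq:pert}.

For $h\in\GG$ near the identity we apply \eqref{eq:pert} with $\delta=Cd(h,\mathrm{id})/r_w$ and sum using \eqref{eq:mom}. For other $h$ the assertion is trivial.

(3) On $\phi_v[0,1]$ the map $h:=L_v^{-1}\psi$ satisfies $|h'-1|\ll r_v^\beta$ and $|h-\mathrm{id}|\ll r_v^{1+\beta}$. Apply \eqref{eq:pert} to the word $vw$ with $\delta=Cr_v^\beta/r_w$. Then push forward by $L_v$ and sum over $|w|=k$.

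(4) We may assume that $H$ is large. By \eqref{eq:mom}, the words with $r_v<e^{-C_1i}$ have total weight at most $e^{-i}$ for a suitable $C_1$, and we discard them. Put $z:=\psi\phi_v(0)$ and $t:=(\psi\phi_v)'(0)\asymp r_v$. Then $g_v(s)=z+ts/(1+\kappa s)$, where $\kappa$ is bounded by \eqref{eq:dist}. So $g_v(\mathrm i)$ is at bounded hyperbolic distance from $z+\mathrm it$, and
\[
\hgt(\Gamma g_v)\asymp\max_{\gcd(p,q)=1}\frac{t}{(qz-p)^2+q^2t^2}.
\]
If the height exceeds $H$, then the maximum is attained with $q\ge1$, since $t$ is bounded. We obtain $t\ll1/(Hq^2)$ and $|z-p/q|\ll q^{-1}\sqrt{t/H}\ll1/(Hq^2)$. Hence $q\le e^{Ci}$ and $J_v\subset B(p/q,C/(Hq^2))$. The total weight of these words is at most the $\nu$-measure of the union of all such balls.

For reduced fractions with $Q\le q<2Q$, the balls $B(p/q,1/(8Q^2))$ are disjoint. By Lemma \ref{lem:decay}, each dyadic range of $q$ therefore contributes $O(H^{-\alpha})$. There are $O(i)$ such ranges.
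\end{proof}

Call a probability measure \emph{$K$-flat} if it has a Lebesgue density which is a function of $a_1,\dots,a_K$. The following proposition is the key step. Its formulation is modelled on pseudorandom generators for computations with bounded memory \cite{Ni}. Note that the bound does not involve the number of digits on which $E$ depends.

\begin{prop}\label{prop:transfer}
Let $\nu$ be admissible. There are $K$-flat measures $\nu^{(K)}$, $K\ge0$, such that for every digit set $E$,
\[
|\nu(E)-\nu^{(K)}(E)|\ll\wid(E)\,e^{-cK}.
\]
\end{prop}

\begin{proof}
We first compare $\nu_{j+1}$ with $\nu_j$ for large $j$. For a small constant $\delta>0$ put
\[
k:=\lfloor\delta j\rfloor,\qquad\ell:=\lfloor\delta^2j\rfloor,\qquad i:=j-k-\ell,\qquad H:=e^{\ell}.
\]
Let $F$ be the function \eqref{eq:F} for $\rho:=\sigma_{\ell+1}-\sigma_\ell$. By Lemma \ref{lem:approx}(1) and Proposition \ref{prop:mean},
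\[
\int F\,dm_Y\ll\wid(E)e^{-c\ell}.
\]
Moreover $0\le F\le2$ and $|F(xh)-F(x)|\le\|h_*\rho-\rho\|$. By Lemma \ref{lem:approx}(2), $F$ is $\varepsilon$-H\"older with constant $O(e^{C\ell})$. We have
\begin{align*}
\nu_{j+1}-\nu_j&=\sum_{|v|=i}P_v(\psi\phi_v)_*(\sigma_{k+\ell+1}-\sigma_{k+\ell}),\\
\sigma_{k+\ell+1}-\sigma_{k+\ell}&=\sum_{|w|=k}P_w(\phi_w)_*\rho.
\end{align*}
Replacing $\psi\phi_v$ by $g_v$ according to Lemma \ref{lem:approx}(3), we find
\[
|\nu_{j+1}(E)-\nu_j(E)|\le\sum_{|v|=i}P_v\sum_{|w|=k}P_wF(\Gamma g_v\phi_w)+O\big(e^{C(k+\ell)-ci}\big).
\]
Apply \eqref{eq:EE} to the inner sum if $\hgt(\Gamma g_v)\le H$, and use Lemma \ref{lem:approx}(4) for the remaining $v$. The right-hand side is then
\[
\ll\wid(E)e^{-c\ell}+H^Ce^{C\ell-ck}+e^{-i}+iH^{-\alpha}+e^{C(k+\ell)-ci}.
\]
The constants here do not depend on $\delta$. We fix $\delta$ so small that every term decays exponentially in $j$. This gives $|\nu_{j+1}(E)-\nu_j(E)|\ll\wid(E)e^{-cj}$, which is trivial for bounded $j$.

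Both $E$ and $\I\setminus E$ differ from open sets by countable sets. Since $\nu_j\to\nu$ weakly and none of these measures has atoms, $\nu_j(E)\to\nu(E)$. Summation yields
\begin{equation}\label{eq:tele}
|\nu(E)-\nu_j(E)|\ll\wid(E)e^{-cj},\qquad j\ge0.
\end{equation}

Finally, the density $f$ of $(\psi\phi_w)_*\lambda$ vanishes outside $J_w$. On $J_w$ it satisfies $f\ll r_w^{-1}$ and $|f(s)-f(t)|\ll r_w^{-1}(|s-t|/r_w)^\beta$. The continued fraction cylinders of order $K$ have length at most $2^{-K}$, and at most two of them contain an endpoint of $J_w$ in their interior. Averaging $f$ over these cylinders therefore changes it in $L^1(\lambda)$ by
\[
\ll\min\big(1,(2^{-K}/r_w)^\beta\big)\le(2^{-K}/r_w)^\varepsilon.
\]
By \eqref{eq:mom}, $\nu_j$ is within $O(e^{Cj}2^{-\varepsilon K})$ of a $K$-flat measure in total variation. Let $\nu^{(K)}$ be this measure for $j=\lfloor\delta'K\rfloor$, with a small constant $\delta'>0$. The assertion follows from \eqref{eq:tele}.
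\end{proof}

\section{Application to continued fractions}\label{sec:cf}

For a non-atomic probability measure $\tau$ on $[0,1]$, let $\pi_n^\tau$ denote the distribution of $n-X_n$ under $\tau$. Proposition \ref{prop:transfer} reduces our problem to $K$-flat measures with $K$ of order $\log n$. We use the Farey map to show that the first $K$ digits affect $\pi_n^\tau$ only to the extent that their sum is large. We then estimate this sum.

\subsection{The Farey map and flat measures}

The \emph{Farey map} $T$ is the map of $[0,1]$ with inverse branches $u_0$ and $u_1$. It shifts the coding $\omega$ and preserves the infinite measure $d\mu(x):=dx/x$. Its transfer operator with respect to $\mu$ is
\[
\hat Tf(x)=\frac{f(u_0x)+xf(u_1x)}{1+x}.
\]
As in \cite{KS}, let $\mathcal D$ be the class of probability densities for $\mu$ which are $C^2$ on $(0,1)$ with $f'>0$ and $f''\le0$. We extend them continuously to $[0,1]$. By \cite[Lemma 3.2]{KS}, $\hat T\mathcal D\subset\mathcal D$. Put
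\[
b_k:=\log\frac{k+2}{k+1},\qquad\text{so that}\qquad\sum_{k<n}b_k=\log(n+1).
\]
The next lemma is a variant of the monotonicity argument in \cite{KS}. Asymptotics of the type \eqref{eq:cn} are known from \cite{KSt,He}, and we give the short proof for completeness.

\begin{lem}\label{lem:mono}
Let $f\in\mathcal D$, $d\tau=f\,d\mu$ and $c_m:=\hat T^mf(1)$. Then $(c_m)$ is non-increasing, and for $0\le k<n$,
\begin{equation}\label{eq:sand}
c_{n-k}\,b_k\le\pi_n^\tau(k)\le c_{n-k-1}\,b_k.
\end{equation}
Moreover, with a constant depending on $f$,
\begin{equation}\label{eq:cn}
c_n\log(n+1)=1+O\Big(\frac1{\log(n+1)}+\tau([0,1/n])\Big),\qquad n\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $m:=n-k\ge1$. The event $X_n=m$ means that $\omega_m=1$ and that the next $k$ symbols vanish. Equivalently, $T^{m-1}x\in(\frac{k+1}{k+2},1)$. This interval lies in $[1/2,1]$ and has $\mu$-measure $b_k$. Since $\hat T^{m-1}f$ increases and $\hat T^{m-1}f(1/2)=c_m$, we have $c_m\le\hat T^{m-1}f\le c_{m-1}$ on $[1/2,1]$. This proves monotonicity and \eqref{eq:sand}.

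Summing the lower bound in \eqref{eq:sand} gives $c_n\log(n+1)\le1$. Summing the upper bound with $2n$ in place of $n$ gives
\[
1-\tau(a_1>2n)\le c_n\log(n+1)+\frac1n\sum_{m<n}c_m.
\]
The last term is $O(1/\log(n+1))$, and \eqref{eq:cn} follows.
\end{proof}

The choice $f(x)=x$ gives $\tau=\lambda$. We obtain $\lambda(X_n=0)=1/(n+1)$ and
\begin{equation}\label{eq:leb}
\lambda(X_n=m)=\frac{b_{n-m}}{\log(m+1)}\Big(1+O\Big(\frac1{\log(m+1)}\Big)\Big),\qquad1\le m\le n.
\end{equation}

We recall two classical facts (see \cite[Chapters 1 and 2]{IK}). Let $\lambda_I$ be normalised Lebesgue measure on a continued fraction cylinder $I$ of order $k$. By the Brod\'en--Borel--L\'evy formula, $G^k_*\lambda_I$ is one of the measures
\[
d\lambda_r(x):=\frac{1+r}{(1+rx)^2}\,dx,\qquad0\le r\le1.
\]
By the Gauss--Kuzmin--L\'evy theorem, $G^{k+j}_*\lambda_I$ is within $O(e^{-cj})$ of the Gauss measure in total variation, with absolute constants. The first fact implies that every $K$-flat $\tau$ satisfies
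\begin{equation}\label{eq:flattail}
\tau(a_j\ge y)\le2/y,\qquad j>K,\quad y\ge1.
\end{equation}

\begin{lem}\label{lem:flat}
For $K\ge1$, $n\ge2$ and every $K$-flat $\tau$ we have, with absolute constants,
\[
\|\pi_n^\tau-\pi_n^\lambda\|\ll\frac1n\int\min(n,S_K)\,d\tau+\frac{K\log n}{n}+e^{-cK}.
\]
\end{lem}

\begin{proof}
The $\mu$-density $(1+r)x/(1+rx)^2$ of $\lambda_r$ belongs to $\mathcal D$ and has $c_0\le1$. By \eqref{eq:sand}, $\pi_{m+1}^{\lambda_r}(k)\le\pi_m^{\lambda_r}(k)$ for $k<m$. Both are probability distributions, so for $m\ge0$,
\[
\|\pi_{m+1}^{\lambda_r}-\pi_m^{\lambda_r}\|\le2\pi_{m+1}^{\lambda_r}(\{m,m+1\})\le2\Big(b_m+\frac2{m+2}\Big)\le\frac6{m+1}.
\]
It follows that
\begin{equation}\label{eq:shift}
\|\pi_n^{\lambda_r}-\pi_{n-s}^{\lambda_r}\|\le12s/n,\qquad0\le s\le n,
\end{equation}
the case $s>n/2$ being trivial.

Condition $\tau$ on a cylinder $I$ of order $2K$ and positive measure. The result is $\lambda_I$. Let $s$ be the value of $S_{2K}$ on $I$ and let $\lambda_r=G^{2K}_*\lambda_I$. If $s\le n$, then $X_n=s+X_{n-s}\circ G^{2K}$ on $I$, so $\pi_n^{\lambda_I}=\pi_{n-s}^{\lambda_r}$. We use \eqref{eq:shift} in this case and the trivial bound $2$ otherwise. Averaging over $I$ gives
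\[
\big\|\pi_n^\tau-\pi_n^{G^{2K}_*\tau}\big\|\le\frac{12}{n}\int\min(n,S_{2K})\,d\tau\ll\frac1n\int\min(n,S_K)\,d\tau+\frac{K\log n}{n},
\]
where the last step uses \eqref{eq:flattail}. Since $\lambda$ is $0$-flat, the corresponding bound for $\lambda$ is $O(K\log n/n)$. Finally, $G^{2K}_*\tau$ and $G^{2K}_*\lambda$ are both within $O(e^{-cK})$ of the Gauss measure.
\end{proof}

\subsection{Large digits}

A fractal measure may give the event $a_j\ge y$ a probability of order $y^{-\alpha}$ instead of $1/y$. The next lemma shows that this excess disappears exponentially fast in $j$. This is why no logarithmic factor appears in the total variation law.

\begin{lem}\label{lem:digits}
Let $\nu$ be admissible with Frostman exponent $\alpha\in(0,1)$. Then
\[
\nu(a_j\ge y)\ll y^{-1}+y^{-\alpha}e^{-cj},\qquad j\ge1,\quad y\ge1.
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:transfer} with $K=j-1$. By Example \ref{ex:width} and \eqref{eq:flattail}, there is $c_1>0$ such that
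\begin{equation}\label{eq:crude}
\nu(a_j\ge y)\ll y^{-1}+ye^{-c_1j}.
\end{equation}
Let $\mathcal R_j$ be the set of rationals of the form $[k_1,\dots,k_{j-1}]$ with $k_i\in\N$, where $\mathcal R_1:=\{0\}$. We write rationals in lowest terms. If $a_j(x)\ge y$, then $|x-p/q|<1/(yq^2)$ for some $p/q\in\mathcal R_j$.

Conversely, let $z\ge4$, $x\in\I$, and $|x-p/q|<1/(zq^2)$ with $p/q\in\mathcal R_j$. By Legendre's theorem, $p/q=[a_1(x),\dots,a_{i-1}(x)]$ for some $i\ge1$. Here $|i-j|\le1$, because the lengths of the expansions of a rational differ by at most one. Also $|x-p/q|>1/((a_i(x)+2)q^2)$, so $a_i(x)>z-2\ge z/2$. Since $x$ and $i$ determine $p/q$, we conclude from \eqref{eq:crude} that
\[
\sum_{p/q\in\mathcal R_j}\nu\Big(B\Big(\frac pq,\frac1{zq^2}\Big)\Big)\le\sum_{i\ge1,\ |i-j|\le1}\nu(a_i\ge z/2)\ll z^{-1}+ze^{-c_1j}.
\]
We may assume $y\ge4$. Choose $z:=\min(y,4e^{c_1j/2})$, so that the right-hand side is $O(1/z)$. Applying Lemma \ref{lem:decay} to each ball, we get
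\[
\nu(a_j\ge y)\ll(z/y)^\alpha z^{-1}\ll y^{-1}+y^{-\alpha}e^{-c_1(1-\alpha)j/2}.\qedhere
\]
\end{proof}

\subsection{Limit laws for digit sums}\label{sub:laws}

We can now prove the results announced in the introduction in their general form.

\begin{thm}\label{thm:main}
Let $\nu$ be admissible with Frostman exponent $\alpha\in(0,1)$. Then the following statements hold as $n\to\infty$.
\begin{enumerate}
\item We have
\[
\sum_{m=0}^n|\nu(X_n=m)-\lambda(X_n=m)|\ll n^{-\alpha}.
\]
If some rational $\xi\in[0,1]$ satisfies $\liminf_{r\to0}r^{-\alpha}\nu(B(\xi,r))>0$, then the sum has exact order $n^{-\alpha}$.

\item Uniformly for $0\le k\le n/2$,
\[
\nu(n-X_n=k)=\frac{1}{\log n}\log\Big(\frac{k+2}{k+1}\Big)\Big(1+O\Big(\frac1{\log n}\Big)\Big)+O(n^{-\alpha}).
\]
Moreover,
\[
\sup_{t\in[0,1]}|\nu(n-X_n\le n^t)-t|\asymp\frac1{\log n}.
\]

\item Uniformly for $1/n\le a\le1-2/n$, with $M:=(1-a)n$,
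\[
\nu\Big(\frac{n-X_n}{n}>a\Big)=\frac{-\log a}{\log M}\Big(1+O\Big(\frac1{\log M}\Big)\Big)+O(n^{-\alpha}).
\]

\item Let $d\tau=h\,d\nu$ be any probability measure absolutely continuous with respect to $\nu$. Then $\|\pi_n^\tau-\pi_n^\lambda\|\to0$. In particular, under $\tau$ the variable $\log(n-X_n)/\log n$ converges in distribution to the uniform distribution on $[0,1]$. If $h$ is bounded and continuous $\nu$-almost everywhere, then also
\[
\tau\Big(\frac{n-X_n}{n}>a\Big)\sim\frac{-\log a}{\log n}\qquad\text{for every }a\in(0,1).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $K=\lceil C\log n\rceil$, with $C$ so large that the factors $e^{-cK}$ in Proposition \ref{prop:transfer} and Lemma \ref{lem:flat} are at most $n^{-3}$. Apply the proposition to the $n+1$ sets $\{X_n=m\}$. By Example \ref{ex:width},
\[
\big\|\pi_n^\nu-\pi_n^{\nu^{(K)}}\big\|\ll1/n.
\]
Applying it to the sets $\{S_K\ge y\}$ and then using Lemma \ref{lem:digits}, we obtain
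\begin{align*}
\int\min(n,S_K)\,d\nu^{(K)}&=\sum_{y=1}^n\nu^{(K)}(S_K\ge y)=\int\min(n,S_K)\,d\nu+O(1)\\
&\le\sum_{j=1}^K\sum_{y=1}^n\nu(a_j\ge y)+O(1)\ll\log^2n+n^{1-\alpha}.
\end{align*}
Lemma \ref{lem:flat} now gives $\|\pi_n^{\nu^{(K)}}-\pi_n^\lambda\|\ll n^{-\alpha}$, which proves the upper bound.

For the lower bound write $\xi=p/q$, and let $s$ be the digit sum of $\xi$. If $x\in\I$ and $|x-\xi|<1/((n+2)q^2)$, then $\xi$ is a convergent of $x$ and the next digit exceeds $n$, as in the proof of Lemma \ref{lem:digits}. Hence $\liminf n^\alpha\nu(X_n\le s)>0$, whereas $\lambda(X_n\le s)=O(1/n)$ by \eqref{eq:leb}.

(2) By (1) it suffices to treat $\lambda$. The local formula is then contained in \eqref{eq:leb}. For $n^t\le n/2$, summation gives
\[
\lambda(n-X_n\le n^t)=\frac{\log(\lfloor n^t\rfloor+2)}{\log n}\Big(1+O\Big(\frac1{\log n}\Big)\Big)=t+O\Big(\frac1{\log n}\Big).
\]
The remaining $t$ are covered by monotonicity. At $t=0$ the probability is asymptotic to $\log3/\log n$, which gives the lower bound.

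(3) Again it suffices to treat $\lambda$. The event in question is $\{X_n<M\}$. We sum \eqref{eq:leb} over $1\le m<M$ and replace each term by $b_{n-m}/\log M$. For $m\ge M/2$ this causes a relative error $O(1/\log M)$. For $m<M/2$ we have $b_{n-m}\le2/n$, and
\[
\sum_{1\le m<M/2}\Big(\Big|\frac1{\log(m+1)}-\frac1{\log M}\Big|+\frac1{\log^2(m+1)}\Big)\ll\frac{M}{\log^2M}.
\]
Since $M/n\le-\log a$, these terms cause an error $O(-\log a/\log^2M)$. The same bound holds for $\lambda(X_n=0)$. It remains to note that
\[
\sum_{1\le m<M}b_{n-m}=\log\frac{n+1}{n-\lceil M\rceil+2}=-\log a+O\Big(\frac1{an}\Big),
\]
and that $1/(an)\ll-\log a/\log M$. Indeed, $an\log(1/a)\ge M/2$ for $a\ge1/2$, and $an\log(1/a)\gg\log n$ for $1/n\le a\le1/2$.

(4) We use the original finite alphabet. Each measure $\nu^w:=(\psi\phi_w)_*\sigma$ is admissible. Suppose first that $h$ is bounded and continuous $\nu$-almost everywhere. Then
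\[
\sum_{|w|=k}P_w\big(\inf_{J_w}h\big)\nu^w\le\tau\le\sum_{|w|=k}P_w\big(\sup_{J_w}h\big)\nu^w.
\]
The difference of the two total masses is at most the $\nu$-integral of the oscillation of $h$ on $B(x,Ce^{-ck})$. It tends to $0$ as $k\to\infty$ by bounded convergence. Apply (1) and (3) to the finitely many $\nu^w$, let $n\to\infty$, and then let $k\to\infty$. This proves both assertions for such $h$. Continuous probability densities are $L^1(\nu)$-dense among all probability densities, so the convergence in total variation extends to every $h$.
\end{proof}

We close with two remarks on the limits of these statements.

\begin{rem}\label{rem:sharp}
Given $\alpha\in(0,1)$, put $r:=2^{-1/\alpha}$. Let $\nu$ be generated by $rx$ and $rx+1-r$ with equal weights. Then $\alpha$ is a Frostman exponent and $\nu([0,t])\asymp t^\alpha$, so the order in (1) is attained. For $r=1/3$ this is the middle-third Cantor measure.

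The main term in (3) dominates whenever $(1-a)n^\alpha/\log n\to\infty$. If instead $(1-a)n^\alpha/\log n\to0$, then the main term is $o(n^{-\alpha})$, while for the present measure $\nu(X_n=0)\asymp n^{-\alpha}$. So the threshold in the large deviation law is sharp.

The continuity assumption in (4) cannot be dropped for any admissible $\nu$. Fix $a$ and put $E_n:=\{n-X_n>an\}$. Choose $n_j\to\infty$ so fast that $U:=\bigcup_jE_{n_j}$ has $\nu(U)\le1/2$. The density $h:=(1+\1_U)/(1+\nu(U))$ lies between $2/3$ and $2$, but $\tau(E_{n_j})\ge\frac43\nu(E_{n_j})$ for all $j$.
\end{rem}

\begin{rem}\label{rem:D}
In the arXiv version of \cite{KS}, the large deviation law is stated for all $d\tau=f\,d\mu$ with $f\in\mathcal D$. Such measures can have unbounded Lebesgue density, and the event $X_n=0$ must then be taken into account. Lemma \ref{lem:mono} gives $c_m\sim1/\log m$, and summing \eqref{eq:sand} yields
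\[
\tau\Big(\frac{n-X_n}{n}>a\Big)=\tau\Big(\Big[0,\frac1{n+1}\Big]\Big)+\frac{-\log a+o(1)}{\log n}.
\]
Within $\mathcal D$ the law therefore holds if and only if $\tau([0,1/n])=o(1/\log n)$. This condition is not automatic. The function $f(x)=3/(3-\log x)^2$ belongs to $\mathcal D$, and for it the asymptotic is $(3-\log a)/\log n$.
\end{rem}

\end{document}
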